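\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\SG}{\mathfrak S}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Slog}[1]{S\langle#1\rangle}

\title[Twisted cochain algebras of Hilbert schemes]
{Twisted cochain algebras of the Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

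\begin{document}

\begin{abstract}
Nieper-Wi\ss kirchen described the cohomology ring of the Hilbert schemes of
points on a quasi-projective surface with numerically trivial canonical class,
with coefficients in a finite group of locally constant systems. We determine
the underlying cochain algebra, and we do so without any hypothesis on the
canonical class.

For every smooth quasi-projective surface we obtain an explicit
finite-dimensional commutative differential graded algebra which is a model, in
the sense of rational homotopy theory, of the Hilbert scheme or of its
associated finite covering. It arises by applying a construction of
Lehn--Sorger type to the Gysin complexes of the logarithmic powers of the
surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $X$ be a connected smooth quasi-projective complex surface, $X^{[n]}$ its
Hilbert scheme of $n$ points, and $\rho\colon X^{[n]}\to X^{(n)}$ the
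Hilbert--Chow morphism. Fix a finite group $G$ of characters of $\pi_1(X)$,
regarded as locally constant systems of rank one. For $L\in G$, the system
$L^{\boxtimes n}$ descends to a system $L^{(n)}$ on $X^{(n)}$, and we put
$L^{[n]}:=\rho^*L^{(n)}$. The sum of the $L^{[n]}$ is the direct image of $\C$
under a Galois covering $GX^{[n]}\to X^{[n]}$ with group $G^\vee$.

Write $A(Y)$ for Sullivan's commutative differential graded algebra (cdga) of
rational cochains on a space $Y$. Then $A(GX^{[n]})\otimes\C$ is a
$G$-weighted cdga with cohomology $\bigoplus_{L\in G}H^*(X^{[n]},L^{[n]})$.
This cohomology ring was computed by Nieper-Wi\ss kirchen~\cite{NW}, building
on Lehn and Sorger~\cite{LS}, for surfaces with numerically trivial canonical
class. If $X$ is not projective, the ring is in general not a model of the
cdga, even when the canonical bundle is trivial (Example~\ref{ex:massey}). Our
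aim is to compute the cdga itself, for every $X$. The answer has two
ingredients.

The first one is a family of polynomials. A \emph{composition} of $n$ is a
finite family $\lambda=(\lambda_i)_{i\in I}$ of positive integers with sum $n$.
We set $\ell(\lambda):=|I|$ and $z_\lambda:=|\Aut\lambda|\prod_i\lambda_i$, and
we regard partitions as compositions. Let $\lambda,\mu,\kappa$ be compositions
of $n$, indexed by $I,J,K$, and let $\ell:=|I|+|J|+|K|$. Let $t_1,t_2$ be
variables, $c_1:=t_1+t_2$ and $c_2:=t_1t_2$. Expand the integral Jack
polynomials with parameter $-t_1/t_2$ in power sums,
$J_\theta=\sum_\lambda\theta_\lambda p_\lambda$, and use the Jack scalar
product to define
\begin{equation}\label{eq:N}
 N_{\lambda\mu\kappa}:=(-1)^\ell\,t_2^{\,n-\ell}\,z_\lambda z_\mu z_\kappa
 \sum_{\theta\vdash n}
 \frac{\theta_\lambda\theta_\mu\theta_\kappa}{\langle J_\theta,J_\theta\rangle}.
\end{equation}
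A set partition $\Pi$ of $I\sqcup J\sqcup K$ is \emph{balanced} if, for each
block $B$, the restrictions of $\lambda,\mu,\kappa$ to $B$ have the same sum.
Define $h_{\lambda\mu\kappa}$ recursively by
\begin{equation}\label{eq:h}
 N_{\lambda\mu\kappa}=\sum_{\Pi\text{ balanced}}\ \prod_{B\in\Pi}\frac{h_B}{c_2},
 \qquad h_B:=h_{\lambda|_B,\,\mu|_B,\,\kappa|_B}.
\end{equation}
Up to normalisation, these are the coefficients in the $b$-conjecture of
Goulden and Jackson~\cite{GJ}. Each $h_{\lambda\mu\kappa}$ is a polynomial in
$c_1,c_2$, homogeneous of degree $n+2-\ell$ in $t_1,t_2$. Polynomiality is due
to Do{\l}\k{e}ga and F\'eray~\cite{DF}, and it also follows from
Section~\ref{sec:ring}. For instance, $h_{(1),(1),(1)}=1$,
$h_{(2),(2),(1,1)}=-4$ and $h_{(2),(2),(2)}=-4c_1$.

The second ingredient replaces the tensor powers of $H^*(X)$. Write
$X=S\setminus D$, where $S$ is smooth and projective and $D=\bigcup_sD_s$ has
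simple normal crossings. For a finite set $I$, the \emph{logarithmic power}
$\Slog I$ is the blow-up of $S^I$ in the product of the ideals of the
subvarieties $\pr_a^{-1}D_s\cap\pr_b^{-1}D_s$, for all $s$ and all $a\ne b$.
It is a smooth compactification of $X^I$ with simple normal crossing boundary.
For an open embedding $j\colon U\to Y$ into a projective variety and a locally
constant system $L$ on $U$, let
\[
 M(Y,L):=\bigoplus_{p,q}H^p(Y,R^qj_*L)
\]
be the second page of the Leray spectral sequence, graded by $p+q$ and equipped
with the differential $d_2$. We call it the \emph{Gysin complex}. For a simple
normal crossing boundary and trivial $L$, it is the sum of the cohomology
spaces of the closed strata, and $d_2$ is the alternating sum of the Gysin maps.
We put
\[
 M(\lambda,L):=M\bigl(\Slog I,\ \boxtimes_{i\in I}L^{\lambda_i}\bigr).
\]
A surjection $I\to\Pi$ induces a diagonal embedding
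$\Delta_I\colon\Slog\Pi\to\Slog I$. It is transversal to the boundary, so it
induces a restriction map $\Delta_I^*$ and a push-forward $\Delta_{I*}$ of
Gysin complexes (Section~\ref{sec:log}). For a balanced $\Pi$, let
$h_\Pi\in H^*(\Slog\Pi)$ be the product of the classes $\pr_B^*h_B$, where
$h_B$ is evaluated on the Chern classes of $T_S(-\log D)$. Thus only the $h_B$
of degree at most two contribute.

Now form the finite-dimensional $G$-weighted complex
\[
 M^{[n]}:=\bigoplus_{L\in G}\ \bigoplus_{\lambda\vdash n}
 M(\lambda,L)_{\Aut\lambda}\,[-2(n-\ell(\lambda))],
\]
and write $q_\lambda(\alpha)$ for the image of $\alpha\in M(\lambda,L)$ in the
coinvariants. Define
\begin{equation}\label{eq:product}
 q_\lambda(\alpha)\cdot q_\mu(\beta):=
 \sum_{\kappa\vdash n}\frac{(-1)^{n-\ell(\kappa)}}{z_\kappa}
 \sum_{\Pi\text{ balanced}}
 q_\kappa\bigl(\Delta_{K*}(h_\Pi\cdot\Delta_I^*\alpha\cdot\Delta_J^*\beta)\bigr).
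\end{equation}
Our main result is the following:

\begin{theorem}\label{thm:main}
For every $X$, $G$ and $n$, the product~\eqref{eq:product} makes $M^{[n]}$ a
$G$-weighted cdga, and there is a chain of quasi-isomorphisms of $G$-weighted
cdgas
\[
 A(GX^{[n]})\otimes\C\ \simeq\ M^{[n]}.
\]
For trivial $G$ the same holds over $\Q$, so that $M^{[n]}$ is a rational model
of $X^{[n]}$.
\end{theorem}

In particular, $M^{[n]}$ computes all Massey products of the twisted
cohomology along with the cup product. The logarithmic powers are there for a
reason. The construction of~\cite{LS,NW} needs a diagonal class $\delta$ with
$(x\otimes1)\delta=(1\otimes x)\delta$. In the Gysin complex of $S\times S$ this
identity fails as soon as $D\neq\emptyset$: if $x$ is the generator of degree
one attached to $D_s$, the two sides are non-zero classes on the different
strata $D_s\times S$ and $S\times D_s$. On the logarithmic square the identity
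holds on the nose.

One step of the proof is a local form of the product formula. By a
\emph{family} we mean a holomorphic submersion $\cX\to T$ of complex manifolds
of relative dimension two; it need not be proper. Powers $\cX^I$, symmetric
powers $\cX^{(n)}$ and Douady spaces $\cX^{[n]}$ are taken relative to $T$. Let
$i_\lambda\colon\cX^I\to\cX^{(n)}$ be the map $(x_i)\mapsto\sum\lambda_ix_i$.

\begin{theorem}\label{thm:family}
Let $\cX\to T$ be a family, and let $\cF,\cG$ be bounded complexes of sheaves
of rational (or complex) vector spaces on $\cX^{(n)}$. Nakajima's
correspondences $q_\lambda$ induce an isomorphism
\[
 \bigoplus_{\lambda\vdash n}
 H^*(\cX^I,i_\lambda^*\cF)_{\Aut\lambda}[-2(n-\ell(\lambda))]
 \to H^*(\cX^{[n]},\rho^*\cF),
\]
natural in $\cF$ and under isomorphisms of families. The cup product of classes
with coefficients in $\rho^*\cF$ and $\rho^*\cG$ is given
by~\eqref{eq:product}, where the $\Delta$ are now the diagonals of the fibre
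powers and the $h_B$ are evaluated on $T_{\cX/T}$.
\end{theorem}

For $T$ a point and $\cF$, $\cG$ of the form $L^{(n)}$, this gives the twisted
cohomology ring for any complex surface and any locally constant systems of
rank one. For $c_1=0$ it is the ring of~\cite{NW}; see Remark~\ref{rmk:LS}.

As an application of Theorem~\ref{thm:main}, we obtain an invariance statement.
For a set $\Sigma$ of indices put $D_\Sigma:=\bigcap_{s\in\Sigma}D_s$, with
$D_\emptyset:=S$. The \emph{cohomology system} of $(S,D)$ consists of the graded
rings $H^*(D_\Sigma,\Q)$, the restriction maps between them, and the
integration maps.

\begin{corollary}\label{cor:invariance}
Let $X=S\setminus D$ and $X'=S'\setminus D'$. If there is an isomorphism of
cohomology systems which carries $K_S$ to $K_{S'}$, then
$A(X^{[n]})\simeq A(X'^{[n]})$ for all $n$.
\end{corollary}

This applies, for example, to the complements of two line arrangements in
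$\mathbf P^2$ with the same incidences, although these surfaces need not be
homotopy equivalent~\cite{Ry}.

Let us say what is taken from earlier work. We claim no novelty for the
cohomology ring of $X^{[n]}$ with constant coefficients when $X$ is projective.
For arbitrary canonical class, it is described by Costello and
Grojnowski~\cite{CoG}, and through closed formulas for the Chern character
operators by Li and Shi~\cite{LiS}; see also~\cite{LQ}. Closest to
Theorem~\ref{thm:family} is Mozgovoy's factorisation formula~\cite{Moz}, which
reduces the correlators of Nakajima classes to the affine plane. We prove
Theorem~\ref{thm:family} because we need it for non-proper families and on the
level of sheaves. Its proof uses the observation of~\cite{NW} that the product
is given by a correspondence independent of the coefficients, and a reduction to
a universal zero locus in the spirit of Voisin~\cite{Vo}. Gysin complexes as
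models go back to Morgan~\cite{Mor}, and we use the functorial splitting of
weights of Cirici and Horel~\cite{CH}. Our compactification of $X^{[n]}$ is an
elementary variant of the logarithmic Hilbert schemes of~\cite{LW,MR}.

\begin{remark}
The proof of Theorem~\ref{thm:main} relies on weights. For non-algebraic
surfaces, and for systems of infinite order, we obtain the cohomology ring but
not the cochain algebra.
\end{remark}

\section{The Fock space description in families}

Let $\cX\to T$ be a family. Dimensions in this section are complex dimensions
relative to $T$. We use the usual identification of morphisms between proper
direct images of constant sheaves with Borel--Moore classes on fibre products,
under which composition becomes convolution~\cite[\S8.6]{CG}.

The punctual Hilbert scheme of length $m$ is irreducible of dimension $m-1$.
Hence $\cX^{[n]}\times_{\cX^{(n)}}\cX^I$ has dimension $n+\ell(\lambda)$, and
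its fundamental class in this dimension defines morphisms
\[
 q_\lambda\colon i_{\lambda*}\Q[-2(n-\ell(\lambda))]\to R\rho_*\Q,
 \qquad
 q_\lambda^\dagger\colon R\rho_*\Q\to i_{\lambda*}\Q[-2(n-\ell(\lambda))].
\]
They commute with base change in $T$ and with restriction to open subsets of
$\cX$. Indeed, classes of top dimension can be compared locally, and locally
the family is a product.

The following is the family version of the decomposition of de Cataldo and
Migliorini~\cite{dCM}.

\begin{lemma}\label{lem:fock}
The $q_\lambda$ identify $R\rho_*\Q$ with
$\bigoplus_{\lambda\vdash n}(i_{\lambda*}\Q)_{\Aut\lambda}[-2(n-\ell(\lambda))]$,
and
\[
 \mathrm{id}=\sum_{\kappa\vdash n}
 \frac{(-1)^{n-\ell(\kappa)}}{z_\kappa}\,q_\kappa q_\kappa^\dagger .
\]
\end{lemma}

\begin{proof}
The composite $q_\mu^\dagger q_\lambda$ is a class of dimension
$\ell(\lambda)+\ell(\mu)$ on $\cX^I\times_{\cX^{(n)}}\cX^J$. For different
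partitions this space has smaller dimension, so the class vanishes. For
$\lambda=\mu$, its top-dimensional part consists of the graphs of the elements
of $\Aut\lambda$. By the computation of Nakajima's constants~\cite{Na,ES98},
each graph has multiplicity $\prod_i(-1)^{\lambda_i-1}\lambda_i$. So the direct
sum is a direct summand of $R\rho_*\Q$, with the displayed projector.

At a cycle $\sum n_jx_j$ with distinct $x_j$, the stalk of this summand has
dimension $\prod_jp(n_j)$, where $p(m)$ is the number of partitions of $m$.
By~\cite{ES87} this is also the total Betti number of the fibre of $\rho$.
Hence the complementary summand is zero.
\end{proof}

We shall need the case of $\C^2$, equivariantly, with tangent weights
$t_1,t_2$. Here the class of the torus fixed point indexed by $\theta$ is a Jack
polynomial~\cite{NaJ,LQW}:
\[
 [\theta]=\sum_{\lambda\vdash n}t_2^{\,n}t_1^{\ell(\lambda)}\theta_\lambda\,q_\lambda(1).
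\]
The localised integral of $q_\lambda(1)q_\mu(1)$ is
$\delta_{\lambda\mu}(-1)^{n-\ell(\lambda)}z_\lambda c_2^{-\ell(\lambda)}$.
Therefore $q_\lambda(1)$ restricts at $\theta$ to
$(-t_2)^{n-\ell(\lambda)}z_\lambda\theta_\lambda$, and the Euler class of the
tangent space at $\theta$ is $(-t_2^2)^n\langle J_\theta,J_\theta\rangle$. The
localisation formula turns~\eqref{eq:N} into
\begin{equation}\label{eq:plane}
 N_{\lambda\mu\kappa}=\int_{(\C^2)^{[n]}}q_\lambda(1)\,q_\mu(1)\,q_\kappa(1).
\end{equation}

\section{The ring structure in families}\label{sec:ring}

Fix $\lambda,\mu,\kappa$, and let
\[
 Z:=\cX^I\times_{\cX^{(n)}}\cX^J\times_{\cX^{(n)}}\cX^K .
\]
This is the union of the diagonals $\cX^\Pi$ for balanced $\Pi$, and the
projection $\pi\colon Z\to\cX^K$ is finite. Compose $q_\lambda\otimes q_\mu$ with
the multiplication of $R\rho_*\Q$ and then with $q_\kappa^\dagger$. By
adjunction we get an element
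\[
 \zeta\in\operatorname{Hom}^*_{\cX^K}(\pi_*\Q_Z,\Q)=H_*^\BM(Z).
\]
It is the direct image of the refined intersection product of the three
Nakajima cycles. In particular it is the class of an algebraic cycle if the
family is algebraic.

\begin{proposition}\label{prop:zeta}
For every family, $\zeta=\sum_{\Pi\text{ balanced}}h_\Pi\cap[\cX^\Pi]$.
\end{proposition}

\begin{proof}
Consider more generally formulas
\begin{equation}\label{eq:P}
 \zeta=\sum_{\Pi\text{ balanced}}P_\Pi\cap[\cX^\Pi],
\end{equation}
where $P_\Pi$ is a homogeneous polynomial of the appropriate degree in the Chern
classes of the bundles $\pr_B^*T_{\cX/T}$, $B\in\Pi$. If $\cX'$ is open in a
base change of $\cX$, then $Z'=Z\times_{\cX^K}\cX'^K$. Both sides
of~\eqref{eq:P}, viewed as morphisms of complexes of sheaves, pull back to their
counterparts for $\cX'$. We proceed in four steps.

\emph{Step 1: a universal family.}
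Let $\Gr_N$ be the affine variety of idempotent $N\times N$ matrices of rank
two, and let $E$ and $E'$ be the image and the kernel bundle. For $m\ge N$ put
\[
 W:=\Gr_N\times\C^m,\qquad Q:=T_{\Gr_N}\oplus E'\oplus\cO^{m-N},
\]
so that $T_W\cong Q\oplus E$. As $W$ is affine, there is a finite-dimensional
space $V$ of algebraic sections of $Q$ which surjects onto the $1$-jets at any
$n$ distinct points. Consider the family
\[
 \cY:=\{(v,y)\in V\times W\mid v(y)=0,\ dv(y)\text{ is surjective}\}\to V.
\]
Its relative tangent bundle has the same Chern classes as $E$.

Stratify $Z$ by the open subsets $\cY^\Pi_\circ\subset\cY^\Pi$ of tuples of
distinct points. Each $\cY^\Pi_\circ$ is Zariski open in a vector bundle over an
open subset of $W^\Pi$, and $W$ is an affine bundle over a Grassmannian. So the
Chow ring of $\cY^\Pi_\circ$ is generated by the Chern classes of the bundles
$\pr_B^*E$. Since $\zeta$ is algebraic, the localisation sequence for Chow
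groups shows that~\eqref{eq:P} holds for $\cY$ with some polynomials $P_\Pi$.
For the moment they may depend on $N$, $m$ and $V$.

\emph{Step 2: Stein families.}
Suppose that $\cX$ and $T$ are Stein. We claim that the formula of Step~1 holds
for $\cX$ if $N$, and then $m$, are large enough.

Writing $T_{\cX/T}$ as a direct summand of $\cO^N$ gives a holomorphic map
$\cX\to\Gr_N$ under which $E$ pulls back to $T_{\cX/T}$. Together with a closed
embedding of $\cX$ into $\C^m$, it yields a closed embedding
$\cX\subset T\times W$ over $T$. The normal bundle $\mathcal N$ satisfies
$\mathcal N\oplus E\cong T_W\cong Q\oplus E$ on $\cX$. Adding $E'$, we find
$\mathcal N\oplus\cO^N\cong Q\oplus\cO^N$. After replacing $m$ by $m+N$ we
therefore have $\mathcal N\cong Q|_\cX$. By Cartan's Theorem~B, this isomorphism
is the derivative of a holomorphic section $(s_t)_{t\in T}$ of $Q$ on
$T\times W$ which vanishes on $\cX$.

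Define a family $\cY'\to T\times V\times\C$ in the same way as $\cY$, using the
section $\tau s_t+v$ over the point $(t,v,\tau)$. Its restriction to $\tau=0$ is
the base change $T\times\cY$. Its restriction to $\tau=1$, $v=0$ contains $\cX$
as an open subset. It thus suffices to prove that restriction to $\tau=0$ is
injective on $H^\BM_*(Z')$, where $Z'$ belongs to $\cY'$.

By the choice of $V$, the stratum $\cY'^\Pi_\circ$ is a bundle of affine spaces
over $T\times\C\times F$, where $F$ parametrises distinct points
$(y_B)_{B\in\Pi}$ of $W$ together with surjections $T_{y_B}W\to Q_{y_B}$. Hence
$\tau$ is a submersion on each stratum, and the inclusion of the slice $\tau=0$
is a homotopy equivalence. By Poincar\'e duality, restriction to $\tau=0$ is
bijective on the Borel--Moore homology of each stratum. By the localisation
sequences and the five lemma, it is bijective on $H_*^\BM(Z')$.

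\emph{Step 3: the polynomials.}
For a balanced $\Pi$, consider the Stein family $\coprod_{B\in\Pi}\pr_B^*E$ over
$\Gr_{N'}^\Pi$. For large $N'$ it computes, in all degrees that occur here, the
$\mathrm{GL}_2^\Pi$-equivariant cohomology of a disjoint union of planes. Take
$N$ and $m$ so large that Step~2 applies to these finitely many families.

Let $1_I$, $1_J$, $1_K$ be the units of those components of the three fibre
powers on which the points with index in $B$ lie in the $B$-th plane. We compute
the localised integral of $q_\lambda(1_I)q_\mu(1_J)q_\kappa(1_K)$ in two ways.
The relevant component of the Hilbert scheme is a product, so
by~\eqref{eq:plane} the integral is the product of the
$N_B:=N_{\lambda|_B,\mu|_B,\kappa|_B}$, each in its own variables. Comparing
with~\eqref{eq:P}, we get
\[
 \prod_{B\in\Pi}N_B=\sum_{\Pi'}\frac{P_{\Pi'}}{\prod_{B'\in\Pi'}c_2^{(B')}}.
\]
Here $\Pi'$ runs through the balanced refinements of $\Pi$, and the variables of
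a block $B'$ are set equal to those of the block $B$ containing it.
By~\eqref{eq:h} and induction over refinements, $P_\Pi=\prod_Bh_B$. This shows
that the $h_B$ are polynomials in $c_1,c_2$, and it proves the Proposition for
Stein families.

\emph{Step 4: arbitrary families.}
Let $Y:=\cX^K$, and let $\bar Y$ be the conjugate manifold. The diagonal of
$Y\times\bar Y$ is totally real, so it has a Stein open neighbourhood
$T'$~\cite{Gr}. The projection $T'\to Y$ is holomorphic and has a continuous
section. The family $\cX\times_TT'$ has tautological sections indexed by $K$.
Their union is finite over $T'$, hence Stein, and by Siu's theorem~\cite{Siu} it
has a Stein open neighbourhood $\cX'$. The Proposition holds for $\cX'\to T'$.
The map $\cX'^K\to\cX^K$ has a continuous section, so pull-back along it is
injective on morphisms in the derived category. Hence the Proposition holds for
$\cX$.
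\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The morphism defined by $h_\Pi\cap[\cX^\Pi]$ restricts both arguments to
$\cX^\Pi$, multiplies them with $h_\Pi$, and pushes the result forward to
$\cX^K$. So Lemma~\ref{lem:fock} and Proposition~\ref{prop:zeta} say that the
multiplication of $R\rho_*\Q$ is given by~\eqref{eq:product} in the derived
category of $\cX^{(n)}$. Tensor with $\cF$ and $\cG$, apply the projection
formula for the proper maps $\rho$ and $i_\lambda$, and take cohomology.
\end{proof}

\begin{remark}\label{rmk:LS}
For $c_1=0$ the Jack polynomials are multiples of Schur functions. Frobenius's
character formula then gives
\[
 h_{\lambda\mu\kappa}=(-1)^{n-1}\,\frac{z_\lambda z_\mu z_\kappa}{n!}\,
 r_{\lambda\mu\kappa}\,(-c_2)^g,\qquad 2g=n+2-\ell,
\]
where $r_{\lambda\mu\kappa}$ counts the transitive triples in $\SG_n$ with cycle
types $\lambda,\mu,\kappa$ and product one. The exponent $g$ is the graph defect
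of~\cite{LS}. Up to the normalisation of the Nakajima classes and the usual
signs, \eqref{eq:product} becomes the product of the Hilbert algebras
of~\cite{LS,NW}.
\end{remark}

\section{The logarithmic powers}\label{sec:log}

The variety $\Slog I$ is universal for the property that, for each $s$, the
pull-backs of the divisors $\pr_a^*D_s$ are locally totally ordered by
inclusion. Hence every map $I\to J$ induces a morphism $\Slog J\to\Slog I$. For
a surjection this morphism has a retraction, so it is a closed embedding onto
the closure of the corresponding diagonal of $X^I$.

We introduce coordinates near a point $z\in\Slog I$ with image $(x_a)\in S^I$.
Around each of the distinct points $x_a$, choose coordinates on $S$ in which the
branches of $D$ are axes. If $x_a\in D_s$, let $f_{s,a}$ be the coordinate of
the $a$-th factor that defines $D_s$. For fixed $s$, the $f_{s,a}$ are totally
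preordered by divisibility at $z$. We call the equivalence classes the
\emph{levels} of $s$. Two indices $a,b$ belong to the same \emph{cluster} if
$x_a=x_b$ and all ratios $f_{s,a}/f_{s,b}$ take the value $1$ at $z$.

In each level choose one cluster, and let $g$ be the mean of the $f_{s,a}$ over
this cluster. Every $f_{s,a}$ of the level is a unit times $g$. The
\emph{normalised position} $y_a\in\C^2$ is the pair of coordinates of the $a$-th
factor, where each $f_{s,a}$ is divided by the function $g$ of its level. Let
$y_C$ be the mean of the $y_a$ over a cluster $C$, and let
$(\C^2)^C_0\subset(\C^2)^C$ be the space of tuples with sum zero.

\begin{lemma}\label{lem:local}
A neighbourhood of $z$ is isomorphic to an open subset of
$U\times\prod_C(\C^2)^C_0$, with the following properties. The factor $U$ is a
polydisc, and the boundary is the preimage of a union of coordinate hyperplanes
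of $U$. The map to $(\C^2)^C_0$ is $(y_a-y_C)_{a\in C}$. The closure of the
diagonal $x_a=x_b$ contains $z$ if and only if $a,b$ lie in one cluster, and it
is then given by $y_a=y_b$. The group $\prod_C\SG_C$ acts trivially on $U$.
\end{lemma}

\begin{proof}
The blow-ups for different $s$ involve disjoint sets of coordinates. For fixed
$s$, let $g_1,\dots,g_r$ belong to the levels, in increasing order. In the
standard chart of the blow-up, the coordinates $f_{s,a}$ are replaced by
\begin{equation}\label{eq:boundary}
 g_1,\quad g_2/g_1,\quad\dots,\quad g_r/g_{r-1}
\end{equation}
and by the units $f_{s,a}/g_k$, with one affine-linear relation for each level:
the mean over the chosen cluster is $1$. The boundary is the zero set of the
product of the functions~\eqref{eq:boundary}. As coordinates on $U$ take these
functions, for all $s$, and those entries of the $y_C$ that are not identically
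$1$. All assertions can be read off.
\end{proof}

In particular, the diagonal embeddings $\Delta$ are transversal to the boundary,
and the sheaves $R^qj_*L$ are locally pulled back from $U$. So $Rj_*$ commutes
with restriction to a diagonal. This defines $\Delta^*$ on Gysin complexes. If
$\Delta$ has codimension $c$, we define $\Delta_*$ by tensoring the Gysin
morphism $\Delta_*\Q[-2c]\to\Q$ with the sheaves $R^qj_*L$. Both maps commute
with $d_2$, because $d_2$ is induced by the connecting morphisms
$R^qj_*L\to R^{q-1}j_*L[2]$.

Let $T:=\Slog{\{1,\dots,n\}}$. The projection $\Slog{\{0,\dots,n\}}\to T$ has
sections $\sigma_1,\dots,\sigma_n$, given by $x_0=x_a$. Let $\cX$ be the open
subset on which the projection is a submersion. The family $\cX\to T$ is
$\SG_n$-equivariant.

\begin{lemma}\label{lem:family}
The sections $\sigma_a$ take values in $\cX$. Near $\sigma_a(z)$ the family is
isomorphic to an open subset of $T\times\C^2$, in such a way that $\sigma_b$
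becomes $y_b$ for all $b$ in the cluster of $a$. Sections of different clusters
differ at $z$. Moreover, $\sigma_a^*T_{\cX/T}=\pr_a^*T_S(-\log D)$.
\end{lemma}

\begin{proof}
At $\sigma_a(z)$ the index $0$ joins the cluster of $a$ and no other. It creates
no new level, so we can form $y_0$ with the old functions $g$. As in the previous
proof, $y_0$ completes the coordinates of $T$ to a coordinate system. Finally,
$d\log(f_{s,0}/g)=d\log f_{s,0}$ as relative forms, and $f_{s,0}/g$ is a unit.
Hence the logarithmic forms of the factor with index $0$ give a basis of the
relative cotangent bundle.
\end{proof}

Put
\[
 \hat H:=\Bigl\{\xi\in\cX^{[n]}\Bigm|
 \rho(\xi)=\sum\nolimits_a\sigma_a(z),\text{ where $z\in T$ is the image of }\xi\Bigr\},
\]
with the reduced structure. It is projective over $T$ and carries an action of
$\SG_n$. Over $X^n$ it is $X^{[n]}\times_{X^{(n)}}X^n$, whose quotient by $\SG_n$
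is $X^{[n]}$. Let $\tilde T$ be the normalisation of $T$ in the
$G^\vee$-covering of $X^n$ that is defined by the systems $L^{\boxtimes n}$. Then
\[
 Y_n:=(\hat H\times_T\tilde T)_{\mathrm{red}}/\SG_n
\]
is a projective $G^\vee$-equivariant compactification of $GX^{[n]}$.

We call a projective variety $Y$ with closed subvarieties $E_1,\dots,E_m$ a
\emph{good compactification} of $Y\setminus\bigcup_jE_j$ if each
$E_J:=\bigcap_{j\in J}E_j$, including $E_\emptyset=Y$, is empty or a rational
homology manifold of pure codimension $|J|$.

\begin{lemma}\label{lem:good}
The variety $Y_n$ is a good compactification of $GX^{[n]}$, with
$G^\vee$-invariant subvarieties $E_j$.
\end{lemma}

\begin{proof}
Each function~\eqref{eq:boundary} divides $f_{s,a}$ for a certain number $k$ of
indices $a$. Let $E_{s,k}\subset T$ be the union of the boundary components with
given $s$ and $k$. These divisors are $\SG_n$-invariant, and different local
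branches of the boundary belong to different $E_{s,k}$. We take the induced
divisors on $Y_n$.

By Lemmas~\ref{lem:local} and~\ref{lem:family}, the quotient of
$\hat H\times_T\tilde T$ by $\prod_C\SG_C$ is, over a neighbourhood of $z$, an
open subset of
\[
 \tilde U\times\prod\nolimits_C(\C^2)_0^{[\,|C|\,]}.
\]
Here the index $0$ denotes the smooth variety of subschemes with centre of mass
zero, and $\tilde U\to U$ is a finite normal covering branched along coordinate
hyperplanes. The components of $\tilde U$ are quotients of polydiscs by finite
diagonal groups, and the same holds for the preimages of the coordinate
subspaces. Locally, $Y_n$ and its strata are quotients of these spaces by a
further finite group acting holomorphically. Such quotients are rational
homology manifolds.
\end{proof}

\section{The cochain algebra}

We need Morgan's theorem equivariantly and for good compactifications in the
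above sense. We deduce it from the following result of Cirici and
Horel~\cite[\S\S4--6]{CH}: as a symmetric monoidal $\infty$-functor, the functor
of rational singular chains on complex varieties lifts to graded complexes, in
such a way that the grading splits Deligne's weight filtration on homology.
Dualising, the functor $A$ lifts to a functor $A=\bigoplus_wA_w$ with values in
the $\infty$-category of cdgas with an additional grading, the \emph{Hodge
weight}. (Over $\Q$ we need not distinguish between cdgas and commutative
algebras in the derived $\infty$-category.)

\begin{proposition}\label{prop:morgan}
Let $(Y;E_1,\dots,E_m)$ be a good compactification of $U$, and let a finite
group act on $Y$ preserving each $E_j$. Then $A(U)$ and $M(Y,\Q)$ are
equivariantly quasi-isomorphic cdgas.
\end{proposition}

\begin{proof}
For $e\in\N^m$ let $U_e:=Y\setminus\bigcup_{e_j>0}E_j$. Restriction and
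multiplication make $e\mapsto A(U_e)$ a commutative algebra in
$\N^m$-filtered graded complexes. Its left Kan extension along the sum
$\N^m\to\N$ is an increasing, multiplicative and equivariant filtration of
$A(U)$. The $k$-th graded piece is the sum, over $|e|=k$, of the total cofibres
of the unit cubes ending at $e$. Such a cofibre vanishes unless $e$ is the
indicator function of a subset $J$, and then it is the shifted complex of
cochains with supports in $E_J$. Thus
\[
 \operatorname{gr}_kA(U)=\bigoplus_{|J|=k}R\Gamma_{E_J}(Y,\Q)[k].
\]
The same construction filters the complex of sheaves $Rj_*\Q$. As $Y$ and the
$E_J$ are rational homology manifolds, the graded pieces are
$\bigoplus_{|J|=k}\Q_{E_J}[-k]$. So this is the canonical filtration, and the
first page of the spectral sequence of the filtered algebra $A(U)$ is the cdga
$M(Y,\Q)$.

The cohomology of a projective rational homology manifold is
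pure~\cite[8.2.4]{De}. By duality on $Y$, the space $H^i_{E_J}(Y)$ is therefore
pure of weight $i$. It follows that the part of Hodge weight $w$ of
$\operatorname{gr}_kA(U)$ has cohomology in degree $w-k$ only.

The finitely filtered graded complexes with this property form, up to a shift
of indices in each weight, the heart of Beilinson's
$t$-structure~\cite[Appendix]{Be}. They are closed under tensor products.
Passing to the first page is a symmetric monoidal equivalence from this full
subcategory to the ordinary category of bounded graded cochain complexes. Its
inverse equips a complex with the stupid filtration, shifted in each weight. A
commutative algebra with a group action in this subcategory is thus equivalent to
its first page. Forgetting the filtration and the Hodge weight proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:good} and Proposition~\ref{prop:morgan}, it suffices to give a
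$G$-weighted isomorphism of complexes $M^{[n]}\to M(Y_n,\C)$ under
which~\eqref{eq:product} becomes the product of $M(Y_n,\C)$. Associativity,
commutativity and the Leibniz rule for~\eqref{eq:product} are then automatic.

For $L\in G$ and $j\colon X^n\to T$, put
\[
 \cF_L:=\bigoplus\nolimits_q R^qj_*L^{\boxtimes n}[-q].
\]
These are $\SG_n$-equivariant complexes on $T$. They come with products
$\cF_L\otimes\cF_{L'}\to\cF_{LL'}$ and with morphisms $\cF_L\to\cF_L[1]$ that
induce $d_2$. Locally over $T$, the space $\hat H$ is a product with the factor
$U$ of Lemma~\ref{lem:local}. Therefore $Rj_*$ commutes with pull-back to
$\hat H$. Direct images under finite maps and $\SG_n$-invariants are exact, so we
obtain an isomorphism of $G$-weighted cdgas
\begin{equation}\label{eq:MYn}
 M(Y_n,\C)=\bigoplus_{L\in G}H^*(\hat H,\cF_L)^{\SG_n}.
\end{equation}
Here and below we omit pull-backs of $\cF_L$ from the notation.

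The map $\sigma:=\sum_a\sigma_a\colon T\to\cX^{(n)}$ is a closed embedding with
$\rho^{-1}(\sigma(T))=\hat H$. Apply Theorem~\ref{thm:family} to the complexes
$\sigma_*\cF_L$. It yields
\begin{equation}\label{eq:hatH}
 H^*(\hat H,\cF_L)=\bigoplus_{\lambda\vdash n}
 H^*(T_\lambda,\cF_L)_{\Aut\lambda}[-2(n-\ell(\lambda))],
\end{equation}
where $T_\lambda:=i_\lambda^{-1}(\sigma(T))\subset\cX^I$. By naturality this
isomorphism commutes with $\SG_n$ and with $d_2$. The product is given
by~\eqref{eq:product}, formed with the diagonals and the tangent bundle of
$\cX$. It remains to identify the invariants.

Choose a map $f\colon\{1,\dots,n\}\to I$ with fibres of sizes $\lambda_i$. It
gives a diagonal embedding $\Slog I\to T$. On its image the sections $\sigma_a$
with $f(a)=i$ coincide, so it lifts to an embedding
$e_f\colon\Slog I\to T_\lambda$. We claim that
\begin{equation}\label{eq:ef}
 e_f^*\colon H^*(T_\lambda,\cF_L)^{\SG_n}\to H^*(\Slog I,\cF_L)=M(\lambda,L)
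\end{equation}
is bijective. The space $T_\lambda$ is the union of the images of the $e_f$,
and $\SG_n$ permutes these transitively. So each orbit meets the image of $e_f$.
Next, for a point $(u_i)\in T_\lambda$ over $z$, choose
$a\colon I\to\{1,\dots,n\}$ with $u_i=\sigma_{a(i)}(z)$, and take the image of $z$
under the induced map $T\to\Slog I$. By Lemmas~\ref{lem:local}
and~\ref{lem:family}, the index $a(i)$ is unique up to its cluster, and the
image does not depend on the choice. This defines an $\SG_n$-invariant left
inverse of $e_f$. Hence $\Slog I\to T_\lambda/\SG_n$ is a continuous bijection of
compact Hausdorff spaces, and so a homeomorphism. Finally, a permutation fixing
$(u_i)$ fixes $z$ and preserves each cluster. It lies in $\prod_C\SG_C$, which
acts trivially on $U$ and on the fibres of $L^{\boxtimes n}$ over its fixed
points in $X^n$. So it acts trivially on the stalk of $\cF_L$. This proves the
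claim.

The map~\eqref{eq:ef} is independent of $f$. It therefore commutes with
$\Aut\lambda$ and with restriction to diagonals, and it clearly commutes with
products and with $d_2$. By Lemmas~\ref{lem:local} and~\ref{lem:family}, the map
$e_f\colon\Slog K\to\cX^K$ is transversal to each diagonal $\cX^\Pi$, with
preimage $\Slog\Pi$. So it pulls back the Gysin morphism of $\cX^\Pi$ to that of
$\Slog\Pi$, and~\eqref{eq:ef} commutes with $\Delta_{K*}$ as well. By
Lemma~\ref{lem:family}, it carries the Chern classes of $T_{\cX/T}$ to those of
$T_S(-\log D)$.

Combining~\eqref{eq:MYn}, \eqref{eq:hatH} and~\eqref{eq:ef} gives the required
isomorphism. For trivial $G$, every step is valid over $\Q$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:invariance}]
Cohomology systems make sense for simple normal crossing pairs of any dimension.
By Poincar\'e duality they determine the Gysin maps between the strata, and thus
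the classes of the boundary divisors. The system of $S^I$ is given by the
K\"unneth formula. The variety $\Slog I$ arises from $S^I$ by successive blow-ups
of closed strata: for each $s$, one blows up the strict transforms of the loci
$\{x_a\in D_s\text{ for all }a\in J\}$, $J\subset I$, in order of decreasing
$|J|$. Under the blow-up of a stratum, each new stratum is a blow-up of an old
one along a stratum, or a projective bundle over an old one. All bundles involved
are sums of line bundles of boundary divisors. By the blow-up and projective
bundle formulas, the given isomorphism therefore extends to the cohomology
systems of the $\Slog I$ and $S'\langle I\rangle$, compatibly with pull-back along
the blow-downs. In particular it extends to their Gysin complexes.

The same formulas show that the cohomology of a closed stratum of $\Slog I$ is
spanned by classes $\iota_*(m\cdot\gamma)$. Here $\iota$ is the inclusion of a
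closed substratum, $m$ is a monomial in boundary divisors, and $\gamma$ is pulled
back from a stratum of $S^I$. The isomorphism matches these classes, so it
commutes with permutations of $I$. A diagonal is transversal to all strata, and
each boundary divisor restricts on it to a boundary divisor or to zero, by a rule
depending only on the indices. The restriction of $\gamma$ is given by cup
products in the system of $(S,D)$. Hence the isomorphism commutes with the maps
$\Delta^*$, and by duality on each stratum with the maps $\Delta_*$.

The classes $c(T_S(-\log D))=c(T_S)\prod_s(1+[D_s])^{-1}$ correspond as well,
because $c_2(S)$ is the Euler number. So the two algebras $M^{[n]}$ are
isomorphic over $\Q$, and Theorem~\ref{thm:main} applies.
\end{proof}

We finally check that the model contains more than the cohomology ring, already
under the hypothesis of~\cite{NW}.

\begin{example}\label{ex:massey}
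Let $X$ be the complement of the zero section in a line bundle of degree one on
an elliptic curve. Its canonical bundle is trivial. Compactify it to a ruled
surface $S$ by two disjoint sections. Let $a,b$ be a symplectic basis of
$H^1(S)=H^1(X)$. The difference $w\in M(S,\Q)$ of the two boundary generators,
taken in the right order, satisfies $dw=ab$. The element $aw$ represents a
non-zero class in $H^2(X)$, whereas $H^1(X)\cdot H^1(X)=0$.

Let $n\ge1$, and let $\bar a\in M^{[n]}$ be the cocycle of degree one given by
$\sum_i\pr_i^*a$. It acts on the summand of $\lambda$ by multiplication with
$\sum_i\lambda_i\pr_i^*a$. Thus $\bar a^2=0$ and
$\bar a\cdot q_{(n)}(b)=d(n\,q_{(n)}(w))$, and the Massey product
$\langle\bar a,\bar a,q_{(n)}(b)\rangle$ contains $\pm n^2q_{(n)}(aw)$. Since
$H^1(X^{[n]})=H^1(X)$, the component of its indeterminacy in the summand of the
partition $(n)$ lies in $q_{(n)}(H^1(X)\cdot H^1(X))=0$. So the Massey product
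does not vanish, and $X^{[n]}$ is not formal for any $n\ge1$.
\end{example}

\end{document}
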